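\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[CKN inequalities for curl-free fields]{A short proof of the sharp Caffarelli-Kohn-Nirenberg inequalities for curl-free vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the sharp weighted $L^2$-Caffarelli-Kohn-Nirenberg inequalities for curl-free vector fields due to Cazacu, Flynn and Lam, in their full range of parameters and in their function space. The gradient of a curl-free field is a symmetric matrix, and we bound its tangential block from below by the trace of that block. This pointwise estimate replaces the representation formula for curl-free fields and the computations with the spherical Laplacian of a vector field used in the original proof. What remains is the Poincar\'e inequality on the sphere and one application of the Cauchy-Schwarz inequality. The argument also determines all minimizers.
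\end{abstract}
\subjclass[2020]{26D10, 46E35, 26D15}
\keywords{Caffarelli-Kohn-Nirenberg inequalities, curl-free vector fields, uncertainty principles, sharp constants, minimizers}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the sharp Caffarelli-Kohn-Nirenberg (CKN) inequalities
\begin{equation}\label{CKN}
\int_{\R^N}\frac{|\nabla\bU|^2}{|x|^{2a}}\dd x\int_{\R^N}\frac{|\bU|^2}{|x|^{2b}}\dd x
\geq C^2(N,a,b)\left(\int_{\R^N}\frac{|\bU|^2}{|x|^{a+b+1}}\dd x\right)^2
\end{equation}
for curl-free vector fields $\bU$ on $\R^N\setminus\{0\}$, $N\geq2$. They form the first main theorem of Cazacu, Flynn and Lam \cite[Theorem 2.1]{CFL23}. That paper also contains an independent family of inequalities for $\Delta u$, which is not considered here.

\medskip
\paragraph{\textbf{State of the art.}}
For scalar functions, \eqref{CKN} belongs to the family introduced in \cite{CKN}, and it includes the Heisenberg Uncertainty Principle (HUP), the Hydrogen Uncertainty Principle (HyUP) and the Hardy inequality. Costa \cite{Co} found the best constant for some parameters by expanding a square, and Catrina and Costa \cite{CC} settled all cases. A short proof of their result is given in \cite{CFL21}.

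\medskip
\paragraph{\textbf{Inequalities for constrained vector fields.}}
A differential constraint can increase the best constant, as Costin and Maz'ya \cite{CM} showed for the Hardy inequality and axisymmetric divergence-free fields. For curl-free fields, the sharp weighted Hardy inequality, which is the case $b=a+1$ of \eqref{CKN}, is due to Hamamoto and Takahashi. Their first proof \cite{HT1} uses the Fourier transform and spherical harmonics. Their second proof \cite{HT2} is simpler, and rests on a representation of curl-free fields by two scalar potentials. The unweighted HUP and HyUP for curl-free fields were studied in \cite{CFL22}.

The proof of \eqref{CKN} in \cite{CFL23} follows \cite{HT2}. The representation is inserted into the angular part of the energy. The spherical Laplacian of the field is then computed from commutation formulas, and the resulting quadratic form is estimated over the spectrum of the sphere. A square is finally expanded in the radial variable. More recently, Duong and Nguyen \cite{DN} obtained a stability version of \eqref{CKN}. They rewrite the Hessian energy of the potential $u$ in terms of $\Delta u$, and reduce the problem to one-dimensional inequalities by expanding $u$ in spherical harmonics.

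\medskip
\paragraph{\textbf{The present approach.}}
We use no representation formula, commutation formula or expansion in spherical harmonics. Instead we apply the inequality $|K|^2\geq(\operatorname{tr}K)^2/(N-1)$ to the tangential block $K$ of the matrix $\nabla\bU$. The trace of $K$ can be read off from the polar form of the scalar Laplacian, and the angular estimate follows in a few lines (Lemma \ref{L}). The hypothesis on $a$ then appears as the sign of a single coefficient.

The individual tools are known. Bounding a Hessian by its trace is the classical step in Lichnerowicz's eigenvalue estimate \cite{Li}. Pointwise Hessian bounds, together with a Hardy inequality along rays for the tangential part of $\nabla u$, appear in Majdoub's work \cite{Ma} on a critical Hardy-Rellich inequality. The planar Hessian in the polar frame, and the circulation argument of Section \ref{S3}, are used by Das \cite{Da}. Our change of variables is the one in \cite{HT1,HT2,CFL23}, and Step 2 of Section \ref{S4} is the square of \cite{CFL23} written as a Cauchy-Schwarz inequality. The contribution of this note is Lemma \ref{L} and its use in place of the angular analysis in those papers.

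\section{Main results}

As in \cite{CFL23}, $X_{a,b}(\R^N)$ denotes the class of fields $\bU\in C^\infty(\R^N\setminus\{0\};\R^N)$ for which the three integrals in \eqref{CKN} are finite and
\begin{equation}\label{decay}
|x|^{\frac N2-1-a}\,\bU(x)\to0,\qquad |x|^{\frac N2-b}\,\bU(x)\to0
\qquad\text{as }|x|\to0\text{ and as }|x|\to\infty.
\end{equation}
We write $|\nabla\bU|^2=\sum_{j,k}(\partial_jU_k)^2$, and $\operatorname{curl}\bU=0$ means that $\partial_jU_k=\partial_kU_j$ for all $j,k$. Put
\[
\delta=a-b+1,\qquad \varepsilon=\operatorname{sgn}\delta,\qquad
\alpha=\sqrt{\Big(\frac N2-1-a\Big)^2+N-1}.
\]

\begin{theorem}\label{T}
Let $N\geq2$, and let $a,b\in\R$ satisfy $\left(\frac N2-a\right)^2\geq N+1$ and $\delta\neq0$. Then every $\bU\in X_{a,b}(\R^N)$ with $\operatorname{curl}\bU=0$ satisfies \eqref{CKN} with
\[
C(N,a,b)=\alpha+\frac{|\delta|}2 .
\]
This constant is sharp. The fields
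\begin{equation}\label{min}
\bU(x)=\gamma\,|x|^{-\frac N2+a+\varepsilon\alpha}\,e^{-\frac\beta\delta|x|^\delta}\,x,
\qquad\gamma\in\R,\quad\beta\delta>0,
\end{equation}
are curl-free, belong to $X_{a,b}(\R^N)$ and give equality, and no other curl-free field in $X_{a,b}(\R^N)$ gives equality.
\end{theorem}

The cases $\delta>0$ and $\delta<0$ are parts (1) and (2) of \cite[Theorem 2.1]{CFL23}. The assertion that there are no other minimizers is not part of that statement. When $(\frac N2-a)^2>N+1$ and $N-2a\neq4$, it also follows from the stability estimate in \cite{DN}.

The choices $b=-a-1$ and $b=-a$ give the weighted HUP and HyUP of \cite{CFL23}. For $a=0$ we have $\alpha=N/2$, and the theorem takes the following form.

\begin{corollary}
Let $N\geq5$ and $b\neq1$. Every curl-free $\bU\in X_{0,b}(\R^N)$ satisfies the sharp inequality
\[
\int_{\R^N}|\nabla\bU|^2\dd x\int_{\R^N}\frac{|\bU|^2}{|x|^{2b}}\dd x
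\geq\left(\frac{N+|1-b|}2\right)^2\left(\int_{\R^N}\frac{|\bU|^2}{|x|^{b+1}}\dd x\right)^2 .
\]
\end{corollary}

\section{Preliminaries}\label{S3}

In polar coordinates $x=r\sigma$, $\sigma\in\Sph$, we have
\[
\nabla u=u_r\,\sigma+\frac1r\nabla_\sigma u,\qquad
\Delta u=u_{rr}+\frac{N-1}ru_r+\frac1{r^2}\Delta_\sigma u .
\]
The first positive eigenvalue of $-\Delta_\sigma$ is $N-1$. We use this Poincar\'e inequality in the standard equivalent form
\begin{equation}\label{P}
\int_{\Sph}(\Delta_\sigma g)^2\dd\sigma\geq(N-1)\int_{\Sph}|\nabla_\sigma g|^2\dd\sigma,
\qquad g\in C^\infty(\Sph).
\end{equation}

A curl-free field satisfying \eqref{decay} is the gradient of some $u\in C^\infty(\R^N\setminus\{0\})$. For $N\geq3$ this holds because $\R^N\setminus\{0\}$ is simply connected. For $N=2$, the circulation of $\bU$ around $\{|x|=r\}$ is independent of $r$. By \eqref{decay} it is $o(r^{1+a})$ both as $r\to0$ and as $r\to\infty$, so it vanishes.

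\begin{lemma}\label{L}
Let $u\in C^\infty(\R^N\setminus\{0\})$, let $\bU=\nabla u$, and let $\bT=r^{-1}\nabla_\sigma u$ be the tangential part of $\bU$. For every $r>0$,
\begin{equation}\label{key}
\begin{aligned}
\int_{\Sph}r^2|\nabla\bU|^2\dd\sigma\geq\int_{\Sph}\Big(&|r\partial_r\bU|^2+(N-1)|\bU|^2\\
&+|r\partial_r\bT-\bT|^2-(N+1)|\bT|^2\Big)\dd\sigma .
\end{aligned}
\end{equation}
Equality holds if $u$ is radial.
\end{lemma}

\begin{proof}
Fix $x=r\sigma$ and an orthonormal basis of $\R^N$ whose first vector is $\sigma$. The first column of the Hessian $\nabla\bU(x)$ is $\partial_r\bU=u_{rr}\sigma+\partial_r\bT$, where $\partial_r\bT\perp\sigma$. Since the Hessian is symmetric,
\[
\nabla\bU=\begin{pmatrix}u_{rr}&(\partial_r\bT)^{\top}\\ \partial_r\bT&K\end{pmatrix},
\qquad
|\nabla\bU|^2=|\partial_r\bU|^2+|\partial_r\bT|^2+|K|^2 .
\]
The block $K$ has size $N-1$ and trace $\Delta u-u_{rr}$. Hence
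\[
r^2|K|^2\geq\frac{(r\operatorname{tr}K)^2}{N-1}
=(N-1)u_r^2+\frac2r\,u_r\Delta_\sigma u+\frac{(\Delta_\sigma u)^2}{(N-1)r^2}.
\]
Integrate over $\Sph$. In the middle term, integrate by parts and use $\nabla_\sigma u_r=\partial_r(r\bT)$. In the last term, use \eqref{P}. This gives
\[
\int_{\Sph}r^2|K|^2\dd\sigma\geq\int_{\Sph}\Big((N-1)u_r^2-2(\bT+r\partial_r\bT)\cdot\bT+|\bT|^2\Big)\dd\sigma .
\]
Adding the integral of $|r\partial_r\bU|^2+|r\partial_r\bT|^2$ and substituting $u_r^2=|\bU|^2-|\bT|^2$, we obtain \eqref{key}. If $u$ is radial, then $\bT=0$ and $K=(u_r/r)I$, so both estimates are equalities.
\end{proof}

\section{The CKN inequalities for curl-free fields: proof of Theorem \ref{T}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T}]
Write $\bU=\nabla u$, and denote the three integrals in \eqref{CKN}, from left to right, by $A$, $B$ and $M$. Set
\[
m=\frac N2-1-a,\qquad t=\ln r,\qquad\bV=r^m\bU,\qquad\bW=r^m\bT .
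\]
Then $\alpha^2=m^2+N-1$, and the hypothesis on $a$ reads $(m+1)^2\geq N+1$. A prime denotes $\partial_t=r\partial_r$, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R\times\Sph,\mathrm dt\dd\sigma)$. Since $\mathrm dx=r^N\dd t\dd\sigma$,
\[
A=\|r^{m+1}\nabla\bU\|^2,\qquad B=\|e^{\delta t}\bV\|^2,\qquad M=\|e^{\delta t/2}\bV\|^2 .
\]
Condition \eqref{decay} says that $\bV$ and $e^{\delta t}\bV$ tend to $0$ as $t\to\pm\infty$, uniformly in $\sigma$. So does $\bW$, because $|\bW|\leq|\bV|$.

\medskip
\noindent\textbf{Step 1: the energy.}
After multiplication by $r^{2m}$, the integrand on the right of \eqref{key} becomes
\begin{align*}
&|\bV'-m\bV|^2+(N-1)|\bV|^2+|\bW'-(m+1)\bW|^2-(N+1)|\bW|^2\\
&\quad=|\bV'|^2+\alpha^2|\bV|^2+|\bW'|^2+\big[(m+1)^2-N-1\big]|\bW|^2\\
&\qquad-\big(m|\bV|^2+(m+1)|\bW|^2\big)' .
\end{align*}
The coefficient in square brackets is nonnegative. Integrate over $(-L,L)\times\Sph$ and let $L\to\infty$. The boundary terms tend to zero, and monotone convergence gives
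\begin{equation}\label{energy}
A\geq\|\bV'\|^2+\alpha^2\|\bV\|^2+\|\bW'\|^2,
\qquad\text{with equality if $u$ is radial.}
\end{equation}

\medskip
\noindent\textbf{Step 2: the inequality.}
By \eqref{energy}, $\bV$ and $\bV'$ are square integrable. Integration by parts in $t$ gives $\langle\bV,\bV'\rangle=0$ and $\langle e^{\delta t}\bV,\bV'\rangle=-\frac\delta2M$. Hence $\bZ=\alpha\bV-\varepsilon\bV'$ satisfies
\[
\|\bZ\|^2=\|\bV'\|^2+\alpha^2\|\bV\|^2,\qquad
\langle e^{\delta t}\bV,\bZ\rangle=\Big(\alpha+\frac{|\delta|}2\Big)M .
\]
The Cauchy-Schwarz inequality and \eqref{energy} now yield \eqref{CKN}:
\begin{equation}\label{chain}
\Big(\alpha+\frac{|\delta|}2\Big)^2M^2\leq B\,\|\bZ\|^2\leq B\,\big(A-\|\bW'\|^2\big)\leq AB .
\end{equation}

\medskip
\noindent\textbf{Step 3: the minimizers.}
Suppose that $\bU\not\equiv0$ gives equality. The last inequality in \eqref{chain} forces $\bW'=0$, and so $\bW=0$ by its decay. Thus $u$ is radial and $\bV=v(t)\sigma$. The first inequality forces $\bZ=\kappa e^{\delta t}\bV$ for a constant $\kappa$, and $\kappa>0$ because $\langle e^{\delta t}\bV,\bZ\rangle>0$. With $\beta=\varepsilon\kappa$, this says that $v'=(\varepsilon\alpha-\beta e^{\delta t})v$, that is,
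\begin{equation}\label{v}
v(t)=\gamma\exp\Big(\varepsilon\alpha t-\frac\beta\delta e^{\delta t}\Big),\qquad\beta\delta>0 .
\end{equation}
Then $\bU=r^{-m}v(\ln r)\sigma$ is the field \eqref{min}.

Conversely, let $\bU$ be given by \eqref{min}. It is the gradient of a radial function, and $\bV=v(t)\sigma$ with $v$ as in \eqref{v}. The function $v$ is $O(e^{-\alpha|t|})$ as $\delta t\to-\infty$ and decays doubly exponentially as $\delta t\to+\infty$. Hence $v$, $v'$ and $e^{\delta t}v$ decay exponentially at both ends, so \eqref{decay} holds and $B,M<\infty$. Step 1 used only \eqref{decay}, so it gives $A=\|\bV'\|^2+\alpha^2\|\bV\|^2<\infty$. Therefore $\bU\in X_{a,b}(\R^N)$. Finally, $\bW=0$ and $\bZ=|\beta|e^{\delta t}\bV$, so equality holds throughout \eqref{chain}. In particular, the constant is sharp.
\end{proof}

\begin{remark}
The constant is also sharp among curl-free fields with compact support in $\R^N\setminus\{0\}$. Indeed, replace $v(t)$ in \eqref{v} by $\chi(t/L)v(t)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. The field is still the gradient of a radial function, and $A$, $B$, $M$ converge to their original values as $L\to\infty$. The inequality extends to complex-valued fields by applying it to the real and imaginary parts and using $\sqrt{A_1B_1}+\sqrt{A_2B_2}\leq\sqrt{(A_1+A_2)(B_1+B_2)}$.
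\end{remark}

\end{document}
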